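# Communication Is No Substitute for Common Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** An action is *forced* for a type if she plays it in every equilibrium of every communication protocol, with or without a mediator. For all finite games, we characterize the actions that an arbitrarily small perturbation of a belief hierarchy can force. They are exactly the actions that are rationalizable *without* communication. Hence no refinement of cheap-talk equilibrium robustly excludes any of them. For two-player pure coordination games we prove more. Values can be private, the prior common, and the exact payoffs mutual knowledge to any finite order, and yet every equilibrium of every protocol yields a prescribed outcome, miscoordination included, with probability close to one. Information transmission in Lewis's common-interest signalling game fails in the same way.

## 1 Introduction

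We determine which predictions about games with pre-play communication survive small changes in the players' beliefs about payoffs. The players may talk for as long as they like, over perfect channels, and may use a mediator designed for their particular beliefs. They may also choose any equilibrium of the resulting game.

There are good reasons to expect talk to help. In Rubinstein's (1989) electronic mail game, two players fail to coordinate although the payoffs are mutual knowledge to a high order. The apparent cause is their unreliable channel, and the apparent remedy is a telephone. Heller and Kuzmics (2024) give this view formal support. In their coordination games with private values, communication-proof equilibria always achieve coordination, select the outcome that both players prefer when one exists, and do so whatever the players believe about each other's values.

That conclusion rests on one item of common knowledge: everyone wants her own action to be matched. We ask what remains when such assumptions hold only up to a finite order.

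Our main result, Theorem 1, covers every finite game and any number of players. Take any type and any action that is rationalizable for her when nobody can talk. Then an arbitrarily close type, in a finite model with a common prior, plays that action in every equilibrium of every protocol. No other action has this property. The babbling outcomes that refinements are designed to discard are therefore the *only* equilibrium outcomes for some nearby types.

In Theorem 1 a player may herself assign a small probability to unusual payoffs. Theorem 2 removes even this doubt for a class of coordination games that includes the baseline games of Heller and Kuzmics. Both players may prefer to coordinate on $L$, know this, know that they know it, and so on to any finite order. Still, however they communicate, they play $R$, or miscoordinate, with probability close to one. Theorem 3 gives the corresponding result for a sender and a receiver with identical interests.

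**Relationship to the literature.** Weinstein and Yildiz (2007) show that any rationalizable action is uniquely rationalizable for some nearby type. Theorem 1 is the counterpart of their structure theorem for players who can talk. It does not follow from their result, or from its dynamic versions (Chen, 2012; Penta, 2012). These require each strategy to be dominant, in a suitable sense, at some payoff state, which is impossible when messages are costless. Nor is it enough to make the underlying game dominance solvable, since talk may then create new equilibria. We borrow the layered type spaces of this literature, and the use of rapidly decreasing weights to obtain a common prior (Lipman, 2003). What we add are devices that disable all protocols at once.

Aumann (1990) argues that a promise is uninformative if the speaker wants it believed whatever she plans to do. Farrell and Rabin (1996) regard messages as credible when they are self-signalling and self-committing. Baliga and Morris (2002) formalize these ideas with one-sided private information and give two-sided examples. The types that we call provocateurs have Aumann's incentives. In Theorem 2, however, it is mutual knowledge to any desired order that every announcement of an action meets both credibility conditions.

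The closest work on higher-order uncertainty in communication concerns sender–receiver games. Blume and Board (2013) and Blume (2018) study uncertainty about which messages are available. Miura and Yamashita (2018) find significant welfare effects when the sender's bias is only approximately common knowledge. In our models the language is unrestricted and commonly known, and the results cover all equilibria of all protocols. Dai and Merotto (2026) characterize when mediation can be informative in linear-quadratic games with independent private values.

**Structure.** The model is in Section 2 and the main result in Section 3. Section 4 treats mutually known payoffs. Section 5 gives two cases in which talk does help, and Section 6 concludes. Appendix A contains the formal proofs.

## 2 Model

**Players and payoffs.** There are $n\ge2$ players with finite action sets $A_i$, and $A=\prod_iA_i$. A player may have a single action, so sender–receiver games are included. Payoffs $u_i:\Theta\times A\to\mathbb R$ are continuous, where $\Theta$ is a compact metric space.

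We assume that $\Theta$ is *rich*: every profile of payoff functions with values in $\{0,1,2\}$ occurs at some $\theta$. Any $\Theta$ can be made rich by adding finitely many points.

**Types.** A *finite type space* consists of finite sets $T_i$ and finitely supported beliefs $\kappa(t_i)\in\Delta(\Theta\times T_{-i})$. A *model* is a finite type space whose beliefs come from a common prior $p$ on $\Theta\times T$ that gives each type positive probability. We specify priors by unnormalized weights, and call the points of their support *states*.

Each type induces a hierarchy of beliefs about $\Theta$. Hierarchies carry the product topology, under which they converge if the beliefs of each order converge weakly.

**Pre-play communication.** A *communication equilibrium* of a model is a map $x:T\to\Delta(A)$ such that

$$
\sum_{\theta,t_{-i},a}p(\theta,t)\Big[x(a\mid t)\,u_i(\theta,a)-x(a\mid z_i,t_{-i})\,u_i\big(\theta,\varphi(a_i),a_{-i}\big)\Big]\ge0
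$$

for every player $i$, all types $t_i,z_i\in T_i$, and every map $\varphi:A_i\to A_i$. That is, players report to a mediator and receive private recommendations, and nobody gains by misreporting, disobeying, or both.

By the revelation principle (Myerson, 1982; Forges, 1986), every Nash equilibrium of the game extended by any protocol of costless, unverifiable messages induces a communication equilibrium. This covers simultaneous, sequential and long cheap talk, noisy channels, and correlation devices. Every Bayesian Nash equilibrium without talk is also a communication equilibrium, so one always exists.

**Rationalizability.** In a finite type space, the sets $\mathrm{ICR}_i(t_i)$ of *interim correlated rationalizable* actions form the largest family with the following property. Each $a_i\in\mathrm{ICR}_i(t_i)$ is a best reply to a conjecture on $\Theta\times T_{-i}\times A_{-i}$ that has marginal $\kappa(t_i)$ and under which opponents use only actions in their own sets. This definition involves no communication.

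The concept extends to arbitrary types, and we use three known facts about it.

* **(F1)** The set $\mathrm{ICR}_i$ is nonempty and depends only on the hierarchy $h$. Moreover, $\mathrm{ICR}_i(h')\subseteq\mathrm{ICR}_i(h)$ for all $h'$ near $h$ (Dekel, Fudenberg and Morris, 2006, 2007; Weinstein and Yildiz, 2007).
* **(F2)** Hierarchies from finite type spaces are dense (Mertens and Zamir, 1985).
* **(F3)** Suppose that each action is strictly dominant at some $\theta$, as it is here. If $a_i\in\mathrm{ICR}_i(h)$, then every neighborhood of $h$ contains an $h'$ with $\mathrm{ICR}_i(h')=\{a_i\}$ (Weinstein and Yildiz, 2007).

## 3 Main Result

**Definition 1.** An action is *forced* for a type in a model if she plays it with probability one in every communication equilibrium of that model.

**Theorem 1.** *Let $h$ be any belief hierarchy of player $i$, and let $a_i\in A_i$. The following are equivalent:*

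1. *Action $a_i$ is rationalizable for $h$ in the game without communication.*
2. *Every neighborhood of $h$ contains the hierarchy of a type, in a finite common-prior model, for which $a_i$ is forced.*

The substance of the theorem is the next proposition, whose proof does not use (F1)–(F3).

**Proposition 1.** *Let $\alpha$ be a pure equilibrium, without communication, of a finite type space, and let $K\ge1$. For each small $\delta>0$ there is a model containing a copy $(t_i,K)$ of every type $t_i$ such that $\alpha(t_i)$ is forced for $(t_i,K)$. As $\delta\to0$, the first $K$ orders of beliefs of $(t_i,K)$ converge to those of $t_i$.*

*Sketch of proof; the formal proofs are in Appendices A.1 and A.2.* We make copies of each type at levels $0,\dots,K$. A copy is nearly sure that her opponents are one level below her. Communication could change her action in two ways, and we block each of them.

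First, she could learn which lower-level opponents she faces. We therefore give each of those opponents a small chance of meeting an *inspector*. The inspector tries to tell the opponent apart from a fixed placeholder type, while the opponent wants to pass as the placeholder. Because the inspector can pose as anyone, he can learn whatever anyone can learn. If play at lower levels does not respond to messages, the wish to pass governs the opponent's report. Then nobody can tell her from the placeholder.

Second, a copy could learn that she is in one of the rare states with a higher-level opponent. We therefore give her a small, but much greater, chance of meeting *provocateurs*, who want her to abandon $\alpha$. They can say whatever the higher-level opponent can say. Any message that moves her is thus too likely to be a provocation, and she ignores it.

These two steps alternate in an induction on the level. ∎

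Call a set $Q\subseteq A_i$ a *weakly robust prediction* at $h$ if some neighborhood of $h$ has the following property. Each type with a hierarchy in that neighborhood, in any model, plays an action in $Q$ with positive probability in some communication equilibrium. This demands very little, since both the protocol and the equilibrium may depend on the model and on the type.

**Corollary 1.** *A set $Q$ is a weakly robust prediction at $h$ if and only if $Q\supseteq\mathrm{ICR}_i(h)$.*

**Example 1.** In any finite sender–receiver game, an action that is optimal under the receiver's prior is rationalizable without communication. So an arbitrarily close receiver type takes that action in every equilibrium of every protocol, however well the original interests are aligned.

## 4 Coordination with Mutually Known Payoffs

The models behind Theorem 1 leave players slightly unsure of payoffs, including their own. We now require private values and exact knowledge.

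**Models as graphs.** There are two players with a common finite action set, which in this section we denote by $A$. Each type knows her own payoff function. A model is then a finite bipartite graph. Its vertices are types, and its edges are states, weighted by the prior.

Fix a game $g$, where $g_i(a,b)$ is player $i$'s payoff from playing $a$ against $b$. A type of player $i$ is *regular* if her payoff function is $g_i$. The game $g$ is *mutual knowledge to order $K$* at a state if all types within graph distance $K$ of its two endpoints are regular. This is the usual $K$-fold iteration of "both players know."

**Definition 2.** The game $g$ is a *matching game* if there are positive numbers $v_i(a)$ and $\lambda_i(a)$ such that, for all $b\ne a$,

$$
g_i(a,a)-g_i(a,b)=v_i(a),\qquad g_i(a,a)-g_i(b,a)=\lambda_i(a).
$$

Each player thus wants to match her opponent and wants to be matched. The class contains all pure coordination games, in which payoffs are positive on the diagonal and zero elsewhere. These include the baseline game of Heller and Kuzmics for any two values in $(0,1)$. In that game a player with value $u$ receives $1-u$ at $(L,L)$ and $u$ at $(R,R)$. The class also contains every strictly self-signalling $2\times2$ coordination game.

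**Theorem 2.** *Let $g$ be a matching game, $(a_1,a_2)$ any action pair, $K\ge1$, and $\varepsilon>0$. There is a finite common-prior model with private values, and a state of that model, such that:*

1. *The game $g$ is mutual knowledge to order $K$ at that state.*
2. *Every communication equilibrium plays $(a_1,a_2)$ at that state with probability at least $1-\varepsilon$.*

*Sketch of proof; the formal proof is in Appendix A.3.* The difficulty is that regular types have no direct reason to lie, while irregular types must be kept far away. We construct two kinds of regular types by a joint induction on that distance. One plays a given action whatever she hears. The other plays $a$ but cannot be told apart from a given type $P$ who plays $b$. Call the latter an imitator of $P$.

To make a type stick to $a$, we let her meet, for each $b\ne a$, an opponent who sticks to $b$. That opponent says whatever is most likely to induce $b$. We also let her meet, much more often, an imitator of that opponent who plays $a$. She then does best to disregard all such messages.

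To make a type $J$ imitate a type $Q$, we let $J$ care mainly about one listener. This listener mostly meets more distant imitators of $J$ and of $Q$, whose actions are the reverse of the originals'. If he could tell them apart, he would play $J$'s action in response to $Q$'s messages, and $J$ would prefer those messages. So in equilibrium he cannot. Since he can pose as anyone, nobody else can either. One further listener transfers this conclusion from $Q$ to the given type $P$, and this last step increases the distance to the irregular types. ∎

Taking $(a_1,a_2)=(R,R)$ when both players prefer $L$ contradicts the prediction that a jointly preferred outcome is played. Taking $a_1\ne a_2$ contradicts the prediction that players coordinate. Thus the common knowledge of coordination preferences in Heller and Kuzmics cannot be weakened to mutual knowledge of any finite order, whichever refinement one uses.

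**Signalling with common interests.** In the game of Lewis (1969), a sender knows $\omega\in\{L,R\}$ and a receiver guesses it. Regular types of both players get $1$ if the guess is correct and $0$ otherwise. In a model of this game, each sender type includes a value of $\omega$.

**Theorem 3.** *For every $K\ge1$ and $\varepsilon>0$ there is a finite common-prior model of the Lewis game with a receiver type $t$ such that:*

1. *Common interests are mutual knowledge to order $K$ at every state containing $t$.*
2. *All senders are regular, and every regular receiver assigns each $\omega$ a probability within $\varepsilon$ of $1/2$.*
3. *In every communication equilibrium, $t$ guesses correctly with probability at most $1/2+\varepsilon$.*

The proof is in Appendix A.4. Strawson (1964) and Schiffer (1972) argue informally that concealed intentions of ever higher order can undermine meaning. Theorem 3 is an equilibrium counterpart of that regress.

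## 5 When Talk Does Help

Theorem 2 needs the inequalities $v_i(a)>0$. If one player has an action whose payoff is exactly independent of the opponent's choice, two orders of knowledge can suffice.

**Proposition 2.** *Let $A=\{L,R\}$. Suppose that $(L,L)$ is a Nash equilibrium of $g$ that gives player 2 her highest payoff, and that $g_2(R,L)=g_2(R,R)$. Then every private-values model has an equilibrium, with one binary message from player 2, that plays $(L,L)$ wherever $g$ is mutual knowledge to order 2.*

The proof is in Appendix A.5. The next example shows that dominant-action types, which drive the usual contagion arguments, are not by themselves enough to defeat communication.

**Example 2.** Suppose it is common knowledge that values are private and that payoffs have the Heller–Kuzmics form. Allow values outside $[0,1]$, for which one action is dominant.

Let player 1 announce an action. Player 2 follows the announcement if her value is in $[0,1]$, and plays her dominant action otherwise. Every type of player 1 has a best reply in which she announces the action that she then takes, so this is an equilibrium in every such model. If player 1 has value $u\in(0,1/2)$ and is sufficiently sure that player 2's value is in $[0,1]$, she plays $L$. Within this class of models, $R$ is therefore never forced for her.

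## 6 Conclusion and Discussion

Communication does not shrink the set of actions that small changes in a belief hierarchy can make inevitable. In matching games, even exact mutual knowledge of any finite order does not guarantee that it works. Approximate *common* belief, by contrast, already preserves strict equilibria without any talk (Monderer and Samet, 1989). Predictions based on communication-proofness (Blume and Sobel, 1995) or on other refinements therefore depend on assumptions about beliefs of all orders.

Our results are interim statements. The states that we construct have small prior probability, and we make no claim about ex-ante robustness in the sense of Kajii and Morris (1997). We also leave open which games beyond matching games satisfy the conclusion of Theorem 2.

## Appendix A: Formal Proofs

### A.1 Proof of Proposition 1

**The model.** For each type $t_i$ and each $k\in\{0,\dots,K\}$, create a *copy* $(t_i,k)$ of level $k$, and set $\alpha(t_i,k)=\alpha(t_i)$. Give each player $i$ a *placeholder* type $o_i$. Let $Z_i^k$ consist of $o_i$ and player $i$'s level-$k$ copies, and let $Z_i=\bigcup_kZ_i^k$.

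*Main states.* Take a copy $s=(t_i,k)$ with $k\ge1$ and a point $(\theta,t_{-i})$ in the support of $\kappa(t_i)$. Create a state with payoff parameter $\theta$, types $s$ and $(t_j,k-1)_{j\ne i}$, and weight $\delta^{2k}\kappa(t_i)(\theta,t_{-i})$. We say that $s$ *owns* this state.

All other states are *auxiliary*. In an auxiliary state, each copy $s$ who is present gets $1$ if she plays $\alpha(s)$ and $0$ otherwise. All other payoffs are zero, apart from the additions below. Richness provides the required payoff parameters. One auxiliary state, of weight $1$, consists of the placeholders alone.

*Inspection states.* Take a copy $s$ of player $j$ at level $k<K$, a player $i\ne j$ with at least two actions, and a profile $y\in\prod_{l\ne i,j}Z_l^k$. Create a new type $I=I(s,i,y)$ of player $i$ and two states, $(I,s,y)$ and $(I,o_j,y)$, each of weight $\delta^{2k+1}$. Call one of player $i$'s actions "accept."

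* In the first state, $I$ gets $1$ if he does not accept, and $s$ gets a bonus of $1$ if he does.
* In the second state, $I$ gets $1$ if he accepts.

*Provocation states.* Take a copy $s$ of player $i$ at level $k$ and a profile $z\in Z_{-i}$. List the other players as $j_1,\dots,j_{n-1}$, and create new types $w_1,\dots,w_{n-1}$ for them. Put

$$
z^0=z,\qquad z^m=(w_1,\dots,w_m,z_{j_{m+1}},\dots,z_{j_{n-1}}).
$$

For each $m=1,\dots,n-1$, create the state $(s,z^m)$. In it, $w_m$ gets $1$ if player $i$ does not play $\alpha(s)$. Its weight is $\delta^{2k+1}$ if $m=n-1$, and $\delta^{2K+1}$ otherwise.

**Beliefs.** The number of states does not depend on $\delta$. A copy at level $k\ge1$ owns states of total weight $\delta^{2k}$, and her other states have total weight $O(\delta^{2k+1})$. Her belief therefore converges to $\kappa(t_i)$, with opponents replaced by their level-$(k-1)$ copies. By induction on $k$, the first $k$ orders of beliefs of $(t_i,k)$ converge to those of $t_i$.

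**Behavior.** Let $\Lambda$ be $\sum_i|T_i|$ times the largest difference between two payoffs, where $T$ is the original type space. Take $\delta<1/\Lambda$. Fix a communication equilibrium $x$, and write $x_i$ for its marginal on $A_i$. We prove two claims by induction on $k$.

* **$(\mathrm a_k)$** Every level-$k$ copy $s$ of any player $i$ is recommended $\alpha(s)$ with probability one at each report profile $(s,z)$ with $z\in Z_{-i}$, and at each state containing $s$.
* **$(\mathrm b_k)$**, for $k<K$. Let $s$ be a level-$k$ copy of player $j$, let $i\ne j$, and let $y\in\prod_{l\ne i,j}Z_l^k$. Then $x_i(\tau,s,y)=x_i(\tau,o_j,y)$ for every type $\tau$ of player $i$ in the model.

*Proof of $(\mathrm a_k)$, given $(\mathrm a_{k-1})$ and $(\mathrm b_{k-1})$ when $k\ge1$.* Let $e(z)$ be the probability that $s$ is recommended an action other than $\alpha(s)$ at the reports $(s,z)$. Let $z$ maximize $e$ on $Z_{-i}$, with maximum $d$.

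Consider the provocation states for $(s,z)$. Type $w_m$ has a nonzero payoff only in state $(s,z^m)$, and can report $z_{j_m}$. Hence $e(z^m)\ge e(z^{m-1})$ for each $m$, and so $e(z^{n-1})\ge d$.

Now compare obedience by $s$ with reporting truthfully and always playing $\alpha(s)$.

* In the states she owns, her opponents play $\alpha$, by $(\mathrm a_{k-1})$. Replacing them one at a time by placeholders and applying $(\mathrm b_{k-1})$ shows that her recommendation has the same distribution in all these states. Since $\alpha$ is an equilibrium, obedience gains nothing in total over these states.
* In main states owned by others, obedience gains at most $\Lambda\delta^{2k+2}d$.
* In each auxiliary state, obedience loses the state's weight times the probability of a recommendation other than $\alpha(s)$. At $(s,z^{n-1})$ this loss is at least $\delta^{2k+1}d$.

Since $\Lambda\delta<1$, we obtain $d=0$. The losses in all auxiliary states must then vanish too. This proves $(\mathrm a_k)$.

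*Proof of $(\mathrm b_k)$, given $(\mathrm a_k)$ and, when $k\ge1$, $(\mathrm a_{k-1})$.* Fix $s$. Let $D$ be the largest total variation distance between $x_i(\tau,s,y)$ and $x_i(\tau,o_j,y)$ over all $i,\tau,y$ as in the claim. For $I=I(s,i,y)$, put

$$
q_I=x_i(\text{accept}\mid I,o_j,y)-x_i(\text{accept}\mid I,s,y).
$$

The weighted equilibrium payoff of $I$ is $\delta^{2k+1}(1+q_I)$. He can instead report any $\tau$ and accept exactly when the recommendation lies in a set $E\subseteq A_i$. Therefore

$$
q_I\ge x_i(E\mid\tau,o_j,y)-x_i(E\mid\tau,s,y)\qquad\text{for all }\tau,E.
$$

It follows that each $q_I\ge0$, and that the sum of the $q_I$ over the inspectors of $s$ is at least $D$.

Suppose that $s$ reports $o_j$ and continues to play $\alpha(s)$.

* In the states she owns, nothing changes, by $(\mathrm a_{k-1})$.
* In a main state owned by a level-$(k+1)$ copy, only the owner's action can change, by $(\mathrm a_k)$. Its distribution moves by at most $D$. So $s$ loses at most $\Lambda\delta^{2k+2}D$ over these states.
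* In auxiliary states only her bonuses change, and they rise by $\delta^{2k+1}\sum_Iq_I\ge\delta^{2k+1}D$.

The deviation is unprofitable only if $D=0$. This proves $(\mathrm b_k)$.

Claim $(\mathrm a_K)$ gives the proposition. ∎

### A.2 Proofs of Theorem 1 and Corollary 1

*1 ⇒ 2.* Let $O$ be an open neighborhood of $h$. By (F3) and (F1), $a_i$ is the unique rationalizable action on a nonempty open subset of $O$. By (F2), that subset contains the hierarchy of a type $t_i$ in a finite type space.

Split each type $t_j$ of this space into types $(t_j,a_j)$, one for each $a_j\in\mathrm{ICR}_j(t_j)$. As the belief of $(t_j,a_j)$, take a conjecture that justifies $a_j$, read as a distribution over $\Theta$ and the opponents' split types. Splitting preserves hierarchies, and $\alpha(t_j,a_j)=a_j$ is a pure equilibrium. Apply Proposition 1 with $K$ large and then $\delta$ small. The level-$K$ copy of $(t_i,a_i)$ has its hierarchy in $O$, and $a_i$ is forced for it.

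*2 ⇒ 1.* Every model has a Bayesian Nash equilibrium without talk. A forced action is played in that equilibrium, so it is rationalizable for the type concerned. Now apply (F1).

*Corollary 1.* If $Q$ omits an action in $\mathrm{ICR}_i(h)$, Theorem 1 gives arbitrarily close types who never play in $Q$. If $Q\supseteq\mathrm{ICR}_i(h)$, then by (F1) all nearby types play in $Q$ in any equilibrium without talk. ∎

### A.3 Proof of Theorem 2

Normalize each $g_i$ to take values in $[0,1]$. Let $v\in(0,1]$ be a lower bound on all $v_i(a)$ and $\lambda_i(a)$, and put $\beta=4/v$. Write $w(s,t)$ for the weight of an edge. A type's payoff always means the weighted sum over her edges.

Given a communication equilibrium, let $r_E(s\mid z)$ be the probability that a player who reports $s$ is recommended an action in $E\subseteq A$ when her opponent reports $z$. Write $r_a$ for $r_{\{a\}}$. Type $s$ is *$\eta$-fixed at $a$* if $r_a(s\mid z)\ge1-\eta$ for **every** opposing type $z$, whether or not $z$ is her neighbor. For types $z,z'$ of the same player, put

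$$
\|z-z'\|=\max_{s,E}\big[r_E(s\mid z)-r_E(s\mid z')\big].
$$

This is a maximum of total variation distances, so it is symmetric and satisfies the triangle inequality.

**Lemma 1.** *Let $X$ and $Y$ be $\eta$-fixed at $a$ and at $b\ne a$, respectively. Let $I$ be a regular type of the opposing player $j$ with*

$$
w(I,X)=\Delta/\lambda_j(a),\qquad w(I,Y)=\Delta/\lambda_j(b),
$$

*and with other edges of total weight at most $\gamma\Delta$. If $r_a(I\mid X)\le r_a(I\mid Y)+\zeta$, then $\|X-Y\|\le\zeta+\gamma+\beta\eta$.*

*Proof.* Take any report and action rule of $I$. Let $p_X$ be the probability that he plays $a$ against $X$, and $p_Y$ the probability that he plays $b$ against $Y$. His payoff from these two edges is within $2\Delta\eta/v$ of $c+\Delta(p_X+p_Y)$, where $c$ does not depend on his strategy. His other edges contribute between $0$ and $\gamma\Delta$.

In equilibrium, $p_X+p_Y\le r_a(I\mid X)+1-r_a(I\mid Y)\le1+\zeta$. If he instead reports $s$, plays $a$ after recommendations in $E$, and plays $b$ otherwise, then $p_X+p_Y=1+r_E(s\mid X)-r_E(s\mid Y)$. This deviation is unprofitable for all $s$ and $E$, which gives the bound. ∎

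**Anchors and copiers.** A *piece* is a finite weighted bipartite graph of types with one or two distinguished vertices, called *ports*. A model *contains* the piece if it arises by adding types and edges, with no added edge touching a non-port vertex of the piece. The added edges are *outside edges*.

Each piece has a *depth* $m\ge0$, a *capacity* $W>0$, and an *error* $\varepsilon\in(0,1]$.

An *anchor at $a$* for player $i$ has one port $C$, a type of player $i$. Its irregular types are at distance at least $m$ from $C$. Whenever a model contains it and the outside edges at $C$ weigh at most $W$ in total, every communication equilibrium satisfies:

* **(A1)** $C$ is $\varepsilon$-fixed at $a$.
* **(A2)** For every type $z$ of player $i$,
$$
\sum_{\text{outside edges }(C,s)}w(C,s)\big[r_a(s\mid z)-r_a(s\mid C)\big]\le\varepsilon .
$$

A *copier from $b$ to $a$* for player $i$, where $b\ne a$, has two ports of player $i$: an *input* $P$ and an *output* $J$. The payoff function of $P$ is left unspecified, and $P$ has a single edge in the piece, of weight at most $\varepsilon$. Irregular types other than $P$ are at distance at least $m+1$ from $P$ and at least $m$ from $J$. Whenever a model contains it and the outside edges at $J$ weigh at most $W$ in total, every communication equilibrium satisfies:

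* **(C1)** $J$ is $\varepsilon$-fixed at $a$.
* **(C2)** If $P$ is $\eta$-fixed at $b$, then $\|P-J\|\le\varepsilon+\beta\eta$.

Below, existence at a given depth means existence for all actions, capacities and errors. The pieces used in a construction are disjoint except for the stated identifications of ports.

**Lemma 2.** *Anchors and copiers of depth 0 exist for both players. The port of the anchor is 0-fixed.*

*Proof.* *Anchor.* Give $C$ one unit for playing $a$ and another unit if her opponent plays $a$. Join her by an edge of weight $\varepsilon$ to a type who gets $1$ if player $i$ does not play $a$, and $0$ otherwise.

Action $a$ is strictly dominant for $C$, so this neighbor gets $0$ in equilibrium. No report can give him more, and hence $C$ is 0-fixed at $a$. Next, $C$ does not gain by reporting $z$ and playing $a$. Her edge inside the piece affects this comparison by at most $\varepsilon$, which gives (A2).

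*Copier.* Put $H=(W+1)/\varepsilon$. Let $J$ be the 0-fixed port of an anchor at $a$ with capacity $W+H$ and error $\varepsilon$. This gives (C1). Add an irregular type $I$ with $w(I,P)=\varepsilon$ and $w(I,J)=H$. He gets $1/\varepsilon$ for playing $a$ against $b$, gets $1/H$ for playing $b$ against $a$, and gets $0$ otherwise.

Applying (A2) to $J$ with $z=P$ gives

$$
r_a(I\mid P)-r_a(I\mid J)\le(W+\varepsilon)/H\le\varepsilon.
$$

Suppose that $P$ is $\eta$-fixed at $b$. Since $\varepsilon\le H$, the equilibrium payoff of $I$ is at most

$$
r_a(I\mid P)+\eta+r_b(I\mid J)\le1+\varepsilon+\eta .
$$

By reporting $s$, playing $a$ on $E$ and playing $b$ otherwise, he gets at least $r_E(s\mid P)-\eta+1-r_E(s\mid J)$. Thus $\|P-J\|\le\varepsilon+2\eta$, which gives (C2). ∎

**Lemma 3.** *Let $m\ge1$. If anchors and copiers of depth $m-1$ exist for player $j$, then anchors of depth $m$ exist for her opponent $i$.*

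*Proof.* Put $k=|A|$ and $M=2(W+k)/v$, and let $\gamma\in(0,1]$ be small. The constants in $O(\gamma)$ depend only on $g$ and $W$.

Let $C$ be a regular type of player $i$. For each $b\ne a$, add the following pieces for player $j$, both of depth $m-1$ and error $\gamma$:

* an anchor at $b$ with port $P_b$ and capacity $2$;
* a copier from $b$ to $a$ with input $P_b$, output $J_b$ and capacity $M$.

Set $w(C,P_b)=1$ and $w(C,J_b)=M$. The capacities are respected, and all irregular types are at distance at least $m$ from $C$.

Fix $b\ne a$ and put $\rho=\max_zr_b(C\mid z)$. The anchor with port $P_b$ has two outside edges: the edge to $C$, and a copier edge of weight at most $\gamma$. So (A2) gives $r_b(C\mid P_b)\ge\rho-2\gamma$. By (C2),

$$
r_b(C\mid J_b)\ge\rho-(3+\beta)\gamma. \tag{1}
$$

Type $C$ must not gain by playing $a$ whenever she is recommended $b$. Relative to $a$, action $b$ gains at most $1$ against $b$, loses at least $v$ against $a$, and makes no difference against other actions. Every $J_c$ is $\gamma$-fixed at $a$, and the remaining edges of $C$ weigh at most $W+k$. Therefore

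$$
0\le(W+k)\rho+kM\gamma-Mv\big[r_b(C\mid J_b)-\gamma\big].
$$

By (1) and $Mv=2(W+k)$, this gives $\rho=O(\gamma)$. Hence $C$ is $O(\gamma)$-fixed at $a$.

Type $C$ must also not gain by reporting $z$ and always playing $a$. Since she is $O(\gamma)$-fixed,

$$
v_i(a)\sum_sw(C,s)\big[r_a(s\mid z)-r_a(s\mid C)\big]\le O(\gamma).
$$

Each neighbor $P_b$ or $J_b$ is $\gamma$-fixed, so its bracket is at least $-\gamma$. The sum over outside edges is thus at most $O(\gamma)$. For small $\gamma$, both (A1) and (A2) follow. ∎

**Lemma 4.** *Let $m\ge1$. If anchors of depth $m$ and copiers of depth $m-1$ exist for player $i$, then copiers of depth $m$ exist for player $i$.*

*Proof.* Let $\gamma\in(0,\varepsilon]$ be small. Here the constants in $O(\gamma)$ depend only on $g$. Put

$$
\Delta=v\gamma,\qquad q=\gamma\Delta,\qquad H=(W+3)/\gamma,\qquad\Delta'=H/\gamma .
$$

Take the following pieces for player $i$, all with error $\gamma q$ and capacity $W+H+2+\Delta'/v$:

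* an anchor at $a$ of depth $m$, with port $J$;
* an anchor at $b$ of depth $m$, with port $Q$;
* a copier from $b$ to $a$ of depth $m-1$, with input $Q$ and output $X$;
* a copier from $a$ to $b$ of depth $m-1$, with input $J$ and output $Y$.

Add the input $P$ and two regular types $I,I'$ of the opposing player $j$, with edges

$$
\begin{aligned}
w(I,J)&=\Delta/\lambda_j(a), & w(I,P)&=\Delta/\lambda_j(b), & w(I,Q)&=q,\\
w(I',X)&=\Delta'/\lambda_j(a), & w(I',Y)&=\Delta'/\lambda_j(b), & w(I',J)&=H.
\end{aligned}
$$

The output of the new piece is $J$. All capacities are respected, and $w(I,P)\le\gamma\le\varepsilon$.

*Distances.* A path to an irregular type ends inside one of the four smaller pieces, which it last enters through a port. From the ports $J$ and $Q$, at least $m$ steps remain. From $X$ and $Y$, at least $m-1$ remain, and both are at distance at least 2 from $J$. So irregular types are at distance at least $m$ from $J$. Every path from $P$ to them first passes through $I$ and then through $J$ or $Q$. Their distance from $P$ is thus at least $m+1$.

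*Incentives.* Types $J$ and $X$ are $\gamma$-fixed at $a$, and types $Q$ and $Y$ are $\gamma$-fixed at $b$. In particular, (C1) holds. The two smaller copiers give

$$
\|Q-X\|=O(\gamma),\qquad\|J-Y\|=O(\gamma). \tag{2}
$$

Apply (A2) to $J$ with $z=Q$. Apart from the edge to $I'$, the outside edges of her anchor weigh at most $W+2$. Hence

$$
r_a(I'\mid Q)-r_a(I'\mid J)\le(W+3)/H=\gamma .
$$

By (2), $r_a(I'\mid X)\le r_a(I'\mid Y)+O(\gamma)$. Lemma 1, applied to $I'$, gives $\|X-Y\|=O(\gamma)$. Using (2) again,

$$
\|Q-J\|=O(\gamma). \tag{3}
$$

Next apply (A2) to $Q$ with $z=P$. Her anchor has error $\gamma q$, and its only outside edge besides the one to $I$ weighs at most $\gamma q$. Hence $r_b(I\mid P)\le r_b(I\mid Q)+2\gamma$. By (3),

$$
r_b(I\mid P)\le r_b(I\mid J)+O(\gamma).
$$

Suppose that $P$ is $\eta$-fixed at $b$. Then both $P$ and $J$ are $(\eta+\gamma)$-fixed. Lemma 1, applied to $I$ with the roles of $a$ and $b$ exchanged, gives $\|P-J\|\le O(\gamma)+\beta\eta$. For small $\gamma$ this is (C2). ∎

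*Proof of Theorem 2.* We may assume $\varepsilon\le1$. By Lemmas 2–4 and induction, anchors of every depth exist for both players. For each player $i$, take an anchor at $a_i$ with depth $K+1$, capacity $1$ and error $\varepsilon/2$. Join the two ports by an edge of weight $1$.

All types within distance $K$ of either port are regular. By (A1), every communication equilibrium plays $(a_1,a_2)$ on this edge with probability at least $1-\varepsilon$. ∎

### A.4 Proof of Theorem 3

We may assume $\varepsilon\le1$. Treat a sender's $\omega$ as an action that she cannot change. A regular receiver then has the payoffs of a matching game with $\lambda_j\equiv1$, so Lemma 1 applies to him.

A single regular sender type with $\omega=a$ is an anchor at $a$ of every depth, capacity and error. Indeed, she is 0-fixed, and (A2) follows from her truth-telling constraint. The copier constructions in Lemmas 2 and 4 use the senders' incentives only through (A1) and (A2). They therefore yield copiers of every depth, in which all senders are regular.

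Take a copier from $L$ to $R$ with depth $K+1$, capacity $1$ and error $\varepsilon$. Let its input $P$ be a regular sender with $\omega=L$. Join a new regular receiver $t$ to $P$ and to the output $J$ by edges of weight $1$.

Part 1 follows from the depth. For part 2, type $t$ has a uniform belief. Every other regular receiver has two equally weighted edges to senders with opposite values of $\omega$, and a third edge at most $\varepsilon$ times as heavy. For part 3, (C2) shows that $t$ guesses correctly with probability

$$
\tfrac12\big[r_L(t\mid P)+1-r_L(t\mid J)\big]\le\tfrac12(1+\varepsilon).\qquad∎
$$

### A.5 Proof of Proposition 2

Let player 2 say "L" or "R" before play. Restrict strategies as follows:

1. A regular type of player 2 who says "L" must play $L$.
2. A regular type of player 1 whose neighbors are all regular must answer "L" with $L$.
3. A regular type of player 2 whose neighbors all fall under restriction 2 must say "L".

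The restricted game is finite, so it has a Nash equilibrium. No type gains by violating the restrictions. Saying "L" and playing $R$ gives a regular player 2 the same payoff as saying "R" and playing $R$. A type under restriction 2 who hears "L" is sure to face $L$. A type under restriction 3 receives her highest payoff. The profile is therefore an equilibrium of the unrestricted game.

Wherever $g$ is mutual knowledge to order 2, restrictions 2 and 3 apply to the two types present, and they play $(L,L)$. ∎
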